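# Hochschild and bar cohomology of Banach algebras with a matrix-like structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grønbæk proved that $\mathcal H^n(\mathfrak A,\mathfrak A^*)$ vanishes for strongly H-unital Banach algebras $\mathfrak A$ with a suitable matrix structure. We show that the matrix structure alone forces $\mathcal H^n(\mathfrak A,\mathfrak A^*)\cong\mathcal H^{n+1}(\mathfrak A,\mathbb C)$. No homological hypothesis is needed, and our growth condition on diagonal matrices is sharp in every positive degree. For closed ideals of operators on $\ell_p(X)$, with $X$ arbitrary, the Hochschild and bar complexes are themselves isomorphic. We also construct a space $X$ for which the approximable operators on $\ell_p(X)$ have non-zero simplicial cohomology in all positive degrees, for every $1\le p<\infty$.

## 0. Introduction

A Banach algebra $\mathfrak A$ is *weakly amenable* if $\mathcal H^1(\mathfrak A,\mathfrak A^*)=0$, and *simplicially trivial* if $\mathcal H^n(\mathfrak A,\mathfrak A^*)=0$ for all $n\ge0$. The second property holds for $C^*$-algebras without bounded traces [CS], and in particular for stable ones [W2]. For the algebra $\mathcal A(Y)$ of approximable operators on a Banach space $Y$, most work concerns degree one [DGG, B, G2, G3]. In particular, $\mathcal A(\ell_p(X))$ is weakly amenable exactly when it is self-induced [G2, Corollary 4.2].

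In higher degrees the best result we know of is Grønbæk's theorem [G1]: if $\mathcal A(\ell_p(X))$ is strongly H-unital, then it is simplicially trivial. This leaves open what the groups are without that hypothesis, and whether they might vanish for every $X$. We answer both questions. Below, $\mathbb C$ carries the zero module actions.

**Theorem A.** *Let $X$ be any Banach space, and let $Y$ be $\ell_p(X)$, $1\le p\le\infty$, or $c_0(X)$. Let $\mathfrak A=\mathcal I/\mathcal J$, where $\mathcal J\subseteq\mathcal I$ are closed ideals of $\mathcal B(Y)$. Then the bounded Hochschild complex of $\mathfrak A$ is isomorphic to its bounded bar complex. Hence*
$$\mathcal H^n(\mathfrak A,\mathfrak A^*)\cong\mathcal H^{n+1}(\mathfrak A,\mathbb C),\qquad n\ge0,$$
*and $\mathfrak A$ is simplicially trivial if and only if its bar complex is exact.*

**Theorem B.** *There is a Banach space $X$ such that, for all $1\le p<\infty$ and all $n\ge1$, the space $\mathcal H^n(\mathcal A(\ell_p(X)),\mathcal A(\ell_p(X))^*)$ is non-Hausdorff, and therefore infinite-dimensional.*

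Grønbæk derives his theorem from an abstract one, [G1, Theorem 2.1], which assumes strong H-unitality and three conditions M1–M3. Our Theorem 2.1 contains it. We drop H-unitality and M2, replace the boundedness in M1 by a sharp growth condition, and obtain an isomorphism in place of a vanishing statement.

The proofs use no excision. If $t$ is the cyclic operator, then $1-t$ is a chain map from the bar complex to the Hochschild complex. We twist $t$ by multipliers so that this map becomes invertible. The formal identities involved are those of paracyclic modules [GJ]. Averaging over an amenable algebra is a standard normalization technique (see [Ly]), and in degree zero our inversion is the device used by Pop [Po] to write elements as sums of commutators. The use of long diagonal matrices comes from [G1].

Theorem B rests on Pisier's methods. He showed in [P4] that multiplication $\mathcal A(X)\widehat\otimes\mathcal A(X)\to\mathcal A(X)$ need not be onto. We need an obstruction that survives the passage to $\ell_p(X)$, and this passage can remove obstructions: $\mathcal A(\ell_2(X))$ is self-induced whenever $X$ and $X^*$ have cotype 2, although $\mathcal A(X)$ need not be (see [G3, Examples 2.3]).

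## 1. The set-up

Scalars are complex. Put $\mathbf C_n(\mathfrak A)=\mathfrak A^{\widehat\otimes(n+1)}$. For $i<n$ the face map $d_i\colon\mathbf C_n\to\mathbf C_{n-1}$ multiplies the entries $a_i$ and $a_{i+1}$ of $a_0\otimes\dots\otimes a_n$. The last face map is
$$d_n(a_0\otimes\dots\otimes a_n)=a_na_0\otimes a_1\otimes\dots\otimes a_{n-1}.$$
The *bar* and *Hochschild* differentials are
$$\beta=\sum_{i=0}^{n-1}(-1)^id_i,\qquad \delta=\sum_{i=0}^{n}(-1)^id_i .$$
On $\mathbf C^n=\mathbf C_n^*$ we write $\partial=\delta^*$ and $\partial'=\beta^*$. The cohomology at $\mathbf C^n$ is $\mathcal H^n(\mathfrak A,\mathfrak A^*)$ for $\partial$, and $\mathcal H^{n+1}(\mathfrak A,\mathbb C)$ for $\partial'$.

By the closed range theorem, the latter groups all vanish if and only if the bar complex is exact. *Strong H-unitality* asks that it stay exact after projective tensoring with any Banach space. A bounded one-sided approximate identity guarantees this [W1].

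Throughout, $\mathfrak B$ is a unital Banach algebra acting on $\mathfrak A$ by multipliers. This means that $\mathfrak A$ is a unital Banach $\mathfrak B$-bimodule and
$$u(ab)=(ua)b,\quad (au)b=a(ub),\quad (ab)u=a(bu)\qquad(a,b\in\mathfrak A,\ u\in\mathfrak B).$$
Closed ideals of $\mathfrak B$, and quotients of one such ideal by another, are examples.

As in [G1], a matrix structure arises from $S,R\in\mathfrak B$ with $RS=1\ne SR$. The elements $e_{ij}=S^{i-1}(1-SR)R^{j-1}$ are matrix units. Put
$$p_k=\sum_{i\le k}e_{ii},\qquad \mathfrak A_k=p_k\mathfrak Ap_k,\qquad \Delta_N(a)=\sum_{i\le N}e_{i1}ae_{1i}\quad(a\in\mathfrak A_1).$$

**Condition A.** The union $\bigcup_k\mathfrak A_k$ is dense in $\mathfrak A$, and there is a bounded unital homomorphism from a unital amenable Banach algebra $\mathfrak C$ to $\mathfrak B$ whose range contains every $e_{ij}$.

**Condition G$_n$.** For all $a_0,\dots,a_n$ in some set spanning a dense subspace of $\mathfrak A_1$,
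$$\liminf_{N\to\infty}\frac1N\prod_{j=0}^n\|\Delta_N(a_j)\|=0 .$$

**1.1 Remark.** Conditions M1 and M3 of [G1] imply A and every G$_n$. Indeed, M1 includes the density requirement, and it gives $\sup_N\|\Delta_N(a)\|<\infty$ for $a\in\mathfrak A_1$. Condition M3 says that the group $\mathcal U$ of finitary signed permutation matrices acts boundedly on $\mathfrak A$. This group is locally finite and its span contains the $e_{ij}$. So, measuring multipliers by the norms of their actions, we may take $\mathfrak C=\ell^1(\mathcal U)$.

## 2. The theorems

**2.1 Theorem.** *Let $n\ge0$, and let $\mathfrak A$ satisfy Conditions A and G$_n$. Then there is a topological isomorphism*
$$\mathcal H^n(\mathfrak A,\mathfrak A^*)\cong\mathcal H^{n+1}(\mathfrak A,\mathbb C).$$

The second theorem needs no density assumption, and it works on chains.

**2.2 Theorem.** *Let $s_1,s_2,t_1,t_2\in\mathfrak B$ satisfy $t_1s_1=t_2s_2=1$. For a scalar $2\times2$ matrix $g$ put $g[a]=\sum_{i,j}g_{ij}s_iat_j$. Suppose that $\|g[a]\|\le\|a\|$ for all $a\in\mathfrak A$ and all signed permutation matrices $g$. Then $(\mathbf C_\bullet(\mathfrak A),\beta)$ and $(\mathbf C_\bullet(\mathfrak A),\delta)$ are isomorphic complexes of Banach spaces.*

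## 3. The proofs

Let $m=\sum_\iota v_\iota\otimes u_\iota\in\mathfrak B\widehat\otimes\mathfrak B$ satisfy $\sum_\iota v_\iota u_\iota=1$. Define $\tau=\tau_m$ on $\mathbf C_0$ by $\tau a=\sum_\iota u_\iota av_\iota$, and on $\mathbf C_n$, $n\ge1$, by
$$\tau(a_0\otimes\dots\otimes a_n)=(-1)^n\sum_\iota a_nv_\iota\otimes u_\iota a_0\otimes a_1\otimes\dots\otimes a_{n-1}.$$

**3.1 Lemma.** *On $\mathbf C_n$, $n\ge1$, we have*
$$d_0\tau=(-1)^nd_n,\qquad d_i\tau=-\tau d_{i-1}\quad(1\le i\le n).\tag1$$
*Consequently $\delta(1-\tau)=(1-\tau)\beta$.*

*Proof.* The first relation holds because $\sum(a_nv_\iota)(u_\iota a_0)=a_na_0$. In the second, both sides multiply $a_{i-1}$ by $a_i$, attach $u_\iota$ and $v_\iota$ at the two ends, and rotate. The signs $(-1)^n$ and $(-1)^{n-1}$ account for the minus. Summing gives $\delta\tau=(-1)^nd_n+\tau\beta=\delta-\beta+\tau\beta$. ∎

*Proof of Theorem 2.2.* Take $m=\frac12(t_1\otimes s_1+t_2\otimes s_2)$. For $x=a_0\otimes\dots\otimes a_n$ we have
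$$\tau^{n+1}x=2^{-(n+1)}\sum_{i_0,\dots,i_n}s_{i_0}a_0t_{i_1}\otimes s_{i_1}a_1t_{i_2}\otimes\dots\otimes s_{i_n}a_nt_{i_0}.$$
Let $g^0,\dots,g^n$ be independent, uniformly distributed signed permutation matrices, and read indices modulo $n+1$. We claim that
$$2\,\tau^{n+1}x=\mathbb E\bigotimes_{j=0}^n\big((g^j)^{T}g^{j+1}\big)[a_j].\tag2$$
The $j$-th factor on the right is
$$\sum_{k_j,i_j,l_j}g^j_{k_ji_j}\,g^{j+1}_{k_jl_j}\,s_{i_j}a_jt_{l_j}.$$
Now $\mathbb E\,g_{ki}g_{k'l}$ equals $\frac12$ if $(k,i)=(k',l)$, and is $0$ otherwise. So a term of the expanded product survives exactly when all $k_j$ agree and $l_{j-1}=i_j$ for all $j$. It then has weight $2^{-(n+1)}$. There are two choices for the common value of the $k_j$, and (2) follows.

By (2), $\|\tau^{n+1}\|\le\frac12$ on $\mathbf C_n$. Thus $1-\tau$ is invertible in every degree, and by Lemma 3.1 it is the required isomorphism. ∎

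We turn to Theorem 2.1. Let $\mathfrak C$ be any unital amenable Banach algebra with a bounded unital homomorphism to $\mathfrak B$. By [J] there is a bounded net $(m_\alpha)$ in $\mathfrak C\widehat\otimes\mathfrak C$ with $cm_\alpha-m_\alpha c\to0$ for all $c\in\mathfrak C$ and $\pi(m_\alpha)\to1$, where $\pi$ is multiplication. Adding $(1-\pi(m_\alpha))\otimes1$, we may assume $\pi(m_\alpha)=1$. Fix an ultrafilter refining the order filter, and define a bounded operator $T$ on each $\mathbf C^n$ by
$$(Tf)(x)=\lim_\alpha f(\tau_{m_\alpha}x).$$
On $\mathbf C^n$ put $\Sigma=1+T+\dots+T^n$ and $\Pi=T^{n+1}$.

**3.2 Lemma.** *We have*
$$(1-T)\partial=\partial'(1-T),\qquad \Sigma\partial'=\partial\Sigma,\qquad \Sigma(1-T)=(1-T)\Sigma=1-\Pi .$$

*Proof.* Let $D_i=(-1)^id_i^*\colon\mathbf C^{n-1}\to\mathbf C^n$. Passing to the limit in (1) gives $TD_0=D_n$ and $TD_i=D_{i-1}T$ for $1\le i\le n$. Summing these proves the first identity. Iterating them gives
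$$T^jD_i=\begin{cases}D_{i-j}T^j,&j\le i,\\ D_{n+1+i-j}T^{j-1},&i<j\le n.\end{cases}$$
Sum over $0\le i<n$ and $0\le j\le n$. For each $0\le r<n$, the first case contributes $(D_0+\dots+D_{n-1-r})T^r$ and the second contributes $(D_{n-r}+\dots+D_n)T^r$. This proves the second identity. The third is immediate. ∎

Call $f\in\mathbf C^n$ *balanced at $j$* if, for every $c\in\mathfrak C$, replacing $a_j$ by $a_jc$ has the same effect on $f(a_0,\dots,a_n)$ as replacing $a_{j+1}$ by $ca_{j+1}$. Indices are read modulo $n+1$. Call $f$ *balanced* if this holds for all $j$.

**3.3 Proposition.**

1. *If $\mathbf C^n$ contains no non-zero balanced cochain, then $1-T$ induces a topological isomorphism $\mathcal H^n(\mathfrak A,\mathfrak A^*)\to\mathcal H^{n+1}(\mathfrak A,\mathbb C)$.*
2. *If $\mathbf C^{n-1}$ contains no non-zero balanced cochain, then no non-zero balanced element of $\mathbf C^n$ is a Hochschild coboundary.*

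*Proof.* Since $cm_\alpha-m_\alpha c\to0$, the cochain $Tf$ is always balanced at $n$. If $f$ is balanced at some $j\ge1$, the formula for $\tau$ shows that $Tf$ is balanced at $j-1$. Hence $\Pi f$ is always balanced. Under the hypothesis of part 1, $\Pi=0$ on $\mathbf C^n$. By Lemma 3.2, $1-T$ and $\Sigma$ then induce mutually inverse maps in degree $n$.

If $f$ is balanced, then $Tf(a_0,\dots,a_n)=(-1)^nf(a_n,a_0,\dots,a_{n-1})$, so $\Pi f=f$. By Lemma 3.2, $\Pi$ commutes with $\partial$. Thus $f=\partial g$ implies $f=\partial\Pi g$, and $\Pi g=0$ under the hypothesis of part 2. ∎

*Proof of Theorem 2.1.* Let $f\in\mathbf C^n$ be balanced, and let $a_0,\dots,a_n\in\mathfrak A_1$. Moving matrix units from each entry to the next gives
$$f(e_{i_01}a_0e_{1j_0},\dots,e_{i_n1}a_ne_{1j_n})=\begin{cases}f(a_0,\dots,a_n),&j_0=i_1,\ \dots,\ j_n=i_0,\\0,&\text{otherwise.}\end{cases}\tag3$$
Therefore
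$$N|f(a_0,\dots,a_n)|=|f(\Delta_Na_0,\dots,\Delta_Na_n)|\le\|f\|\prod_j\|\Delta_Na_j\|.$$
By G$_n$, $f$ vanishes on $\mathfrak A_1$. By (3) it vanishes on every $\mathfrak A_k$, and by density $f=0$. Now apply Proposition 3.3. ∎

## 4. Some applications

*Proof of Theorem A.* Separating odd and even coordinates identifies $Y$ isometrically with $Y\oplus_pY$, where $p=\infty$ for $c_0(X)$. Let $s_1,s_2\in\mathcal B(Y)$ be the two injections and $t_1,t_2$ the two projections. For a signed permutation matrix $g$, the operator $g[a]$ is $a\oplus a$ composed with an isometry. So $\|g[a]\|\le\|a\|$, and this inequality passes to $\mathcal I/\mathcal J$. Theorem 2.2 applies. ∎

The absence of a density assumption matters already for $\mathcal A(\ell_1)$, where the operator $x\mapsto(\sum x_i)e_1$ is not a limit of finite matrices.

**4.1 Corollary.** *For $Y$ as in Theorem A, every quotient of $\mathcal B(Y)$ by a closed ideal is simplicially trivial.*

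*Proof.* A unital algebra has a contractible bar complex. ∎

For the Calkin algebra this was obtained in [G1] when $X$ has the bounded approximation property.

**4.2 Corollary.** *Let $X$ be any Banach space. Then $\mathcal H^n(\mathfrak A,\mathfrak A^*)\cong\mathcal H^{n+1}(\mathfrak A,\mathbb C)$ for all $n\ge0$ in each of the following cases.*

1. *$\mathfrak A$ is a closed ideal of $\mathcal B(L_p(\mu,X))$, where $1\le p<\infty$ and $L_p(\mu)$ is infinite-dimensional.*
2. *$\mathfrak A$ is the algebra of approximable, or of compact, operators on the $E$-sum $E(X)$, where $E$ has a shrinking 1-symmetric basis.*

*Proof.* In the first case Maharam's theorem gives $L_p(\mu,X)=\ell_p(\Gamma,X)\oplus_pY_c$, where $Y_c$ is an $\ell_p$-sum of spaces $L_p([0,1]^\kappa,X)$. So $Y_c\cong\ell_p(Y_c)$. If $\Gamma$ is infinite, the first summand has the same property. If $\Gamma$ is finite, $Y_c$ contains $\ell_p(X)$ complementably and absorbs the first summand. Thus Theorem A applies.

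In the second case $p_k\to1$ and $p_k^*\to1$ strongly, so $\bigcup\mathfrak A_k$ is dense. The group $\mathcal U$ acts isometrically, and $\|\Delta_Na\|=\|a\|$ on $\mathfrak A_1$. Thus Theorem 2.1 applies. ∎

Next we show that $o(N)$ cannot be replaced by $O(N)$ in Condition G$_n$. The cocycles in the following two proofs are modelled on Connes' characters of finitely summable Fredholm modules [C].

**4.3 Proposition.** *For each $n\ge1$ there is a Banach algebra $\mathfrak A$ with a bounded approximate identity which satisfies Condition A and*
$$\|\Delta_Na\|^{n+1}\le N\|a\|^{n+1}\qquad(a\in\mathfrak A_1),$$
*but has $\mathcal H^n(\mathfrak A,\mathfrak A^*)\ne0=\mathcal H^{n+1}(\mathfrak A,\mathbb C)$.*

*Proof.* Let $\mathfrak A$ consist of the matrices $(a^{ij})_{i,j=0}^n$ of compact operators on $\ell_2$ whose off-diagonal entries lie in the Schatten class $S_{n+1}$. Norm it by summing the operator norms of the diagonal entries and the $S_{n+1}$-norms of the others. Let $S,R$ be the shifts of $\ell_2$, acting on every entry. Then $(p_k)$ is a bounded approximate identity, Condition A holds with $\mathfrak C=\ell^1(\mathcal U)$, and the growth estimate is clear.

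For a function $\varphi$ on $\{0,\dots,n\}^{k+1}$ and finite rank $a_0,\dots,a_k$, write
$$f_\varphi(a_0,\dots,a_k)=\sum\varphi(i_0,\dots,i_k)\operatorname{tr}\big(a_0^{i_0i_1}a_1^{i_1i_2}\cdots a_k^{i_ki_0}\big).$$
Take $k=n$ and $\varphi$ non-zero and alternating. Only off-diagonal entries occur, so by Hölder's inequality $f_\varphi$ extends to a bounded cochain. It is non-zero and balanced. Since $\varphi$ is alternating, $\partial f_\varphi=f_\psi$ with
$$\psi(i_0,\dots,i_{n+1})=-\sum_{l=0}^{n+1}(-1)^l\varphi(i_0,\dots,\widehat{i_l},\dots,i_{n+1}).$$
This is an alternating function of $n+2$ variables from a set of $n+1$ points, so it is zero. Condition G$_{n-1}$ holds, so by the proof of Theorem 2.1 there is no non-zero balanced $(n-1)$-cochain. By Proposition 3.3, the cocycle $f_\varphi$ is not a coboundary. ∎

The same phenomenon occurs on a classical space.

**4.4 Proposition.** *Let $\mathfrak A=\mathcal A(c_0\oplus\ell_2)$. Then $\mathcal H^n(\mathfrak A,\mathfrak A^*)=0$ for $n\le2$, but $\mathcal H^3(\mathfrak A,\mathfrak A^*)\ne0$.*

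*Proof.* Let $S,R$ shift both summands, and let $\mathfrak C=\ell^1(\mathcal U\times\mathcal U)$ act on the summands separately. Here $\mathfrak A_1=M_2(\mathbb C)$, with matrix units $E_{ij}$. As in (3), a balanced $n$-cochain is determined by its values on the cyclic words $(E_{i_0i_1},\dots,E_{i_ni_0})$.

The norm $\|\Delta_NE_{ij}\|$ is $\sqrt N$ for the unit mapping $c_0$ to $\ell_2$, and is $1$ for the other three. For $n\le2$ a cyclic word contains the former at most once. So balanced $n$-cochains vanish, as in the proof of Theorem 2.1. Since $\mathfrak A$ has a bounded approximate identity, Proposition 3.3 gives the first assertion.

Let $P$ be the projection onto $\ell_2$. On finite rank operators,
$$f(a_0,a_1,a_2,a_3)=\operatorname{tr}\big(a_0[P,a_1][P,a_2][P,a_3]\big)$$
is non-zero and balanced. It is a cocycle because $[P,\cdot]$ is a derivation. Only the off-diagonal corners of the $a_j$ contribute. Thus $f$ is a signed sum of two traces, each of a product of two operators of the form $\ell_2\to c_0\to\ell_2$. By the little Grothendieck theorem, the Hilbert–Schmidt norm of such an operator is at most a constant times the product of the norms of its factors. So $f$ is bounded, and by Proposition 3.3 it is not a coboundary. ∎

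## 5. A space with non-trivial cohomology

We now prove Theorem B. On a finite cube $\{-1,1\}^I$ with its uniform probability, let $\varepsilon_i$ be the coordinate functions and $w_A=\prod_{i\in A}\varepsilon_i$. For a vector-valued function $F$ put
$$\hat F(A)=\mathbb E\,w_AF,\qquad \hat F(i)=\hat F(\{i\}),\qquad P_tF=\sum_At^{|A|}w_A\hat F(A).$$
For a finite family $z=(z_i)$ in a Banach space put
$$\|z\|_R=\mathbb E\Big\|\sum\varepsilon_iz_i\Big\|,\qquad \|z\|_2=\Big(\sum\|z_i\|^2\Big)^{1/2},\qquad \|z\|_w=\sup_{\sum|h_i|^2\le1}\Big\|\sum h_iz_i\Big\|.$$
Besides local reflexivity and the contraction principle, we use three standard facts.

- *Kahane's inequality*, with the constant of [LO]: $\|\sum\varepsilon_iz_i\|_{L_2}\le\sqrt2\|z\|_R$. In particular $\|z\|_w\le\sqrt2\|z\|_R$.
- *Bonami's inequality* [Bo]: $P_t$ is a contraction $L_2\to L_r$ for $r\ge2$ and $0\le t\le(r-1)^{-1/2}$. For $|t|\le1$, $P_t$ is convolution with a probability measure, so this also holds for vector-valued functions.
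- *The Maurey–Pisier theorem* [DJT, Chapter 12]: in a space of finite cotype, Gaussian and Rademacher averages are equivalent.

For a family $z=(z_A)$ indexed by the subsets of a finite set, define
$$\nu(z)=\Big(\sum_A\|z_A\|^4\Big)^{1/4}+\Big\|\sum_A2^{-|A|}w_Az_A\Big\|_{L_2}.$$
For such a family $\|z\|_R$ is formed with independent signs $\varepsilon_A$. The letter $C$ denotes constants that may depend on the spaces, but not on the families or their sizes.

The first lemma is Pisier's construction from [P3], also used in [P4]. We give the proof because we must carry the second term of $\nu$ through it.

**5.1 Lemma.** *There is a Banach space $Z$ containing $\ell_4$ and $\ell_{4/3}$ isometrically such that*

*(a) $\nu(z)\le C\|z\|_R$ in $Z$ and in each of its iterated duals;*

*(b) $|\sum\langle z_i,f_i\rangle|\le32\|z\|_w\|f\|_R$ for all finite families $z$ in $Z^{**}$ and $f$ in $Z^*$.*

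*Proof.* In $L_r$, $1\le r\le4$, each term of $\nu(z)$ is at most $\|(\sum|z_A|^2)^{1/2}\|_r$. This follows from Minkowski's inequality and, for the second term, from Bonami's inequality $L_2\to L_4$. The square function in turn is at most $\sqrt2\|z\|_R$. So $\nu\le3\|\cdot\|_R$ in these spaces, and also in $Z_0=\ell_4\oplus_1\ell_{4/3}$.

*Lifting.* Let $B=L_1(\{-1,1\}^n)$, and let $H\subseteq B$ be the span of the coordinate functions $r_1,\dots,r_n$. The space $H$ is $\sqrt2$-isomorphic to $\ell_2^n$. We claim that every finite family $x$ in $B/H$ lifts to a family $b$ in $B$ with $\|b\|_R\le10\|x\|_R$.

Choose an odd function $\Phi$ that lifts $\sum\varepsilon_ix_i$ and has the same norm at each point. The function $\Phi-2P_{1/2}\Phi$ is $H$-valued and has $L_2$-norm at most $3\|\Phi\|_{L_2}$. Its coefficients are $(1-2^{1-|A|})\hat\Phi(A)$, and the factor is at least $\frac34$ for $|A|\ge3$. By Parseval's identity in $H$,
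$$\Big\|\Phi-\sum\varepsilon_i\hat\Phi(i)\Big\|_{L_2}\le4\sqrt2\,\|\Phi\|_{L_2}.$$
Since $\|\Phi\|_{L_2}\le\sqrt2\|x\|_R$, the family $b_i=\hat\Phi(i)$ proves the claim.

*One extension.* Suppose that $\nu\le60\|\cdot\|_R$ in a space $E$, and let $z_1,\dots,z_n\in E$ satisfy $\|z\|_w\le1$. Define $v\colon H\to E$ by $vr_i=z_i/32$, so that $\|v\|\le1/22$. Put
$$E'=(B\oplus_1E)/\{(h,-vh):h\in H\}.$$
Then $E\subseteq E'$ isometrically, and the natural contraction $j\colon B\to E'$ satisfies $jr_i=z_i/32$.

We check that $\nu\le60\|\cdot\|_R$ in $E'$. Given a family $y$, represent $\sum\varepsilon_Ay_A$ pointwise by pairs $(\Phi,\Psi)$ of minimal norm. Lift the image of $y$ in $E'/E=B/H$ to a family $b$ with $\|b\|_R\le10\,\mathbb E\|\Phi\|$. Choose $e_A\in E$ so that $(b_A,e_A)$ represents $y_A$. Then $h=\sum\varepsilon_Ab_A-\Phi$ is $H$-valued, $\mathbb E\|h\|\le11\,\mathbb E\|\Phi\|$, and $\sum\varepsilon_Ae_A=\Psi-vh$. Hence
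$$\nu(y)\le\nu(b)+\nu(e)\le30\,\mathbb E\|\Phi\|+60\big(\mathbb E\|\Psi\|+\tfrac12\mathbb E\|\Phi\|\big)=60\|y\|_R .$$

*Iteration.* Repeat this step to obtain separable spaces $Z_0\subseteq Z_1\subseteq\cdots$. By a diagonal enumeration we can treat, for each $k$ and $n$, a dense set of the $n$-tuples in $Z_k$ with $\|z\|_w\le1$. Let $Z$ be the completion of the union. It satisfies $\nu\le60\|\cdot\|_R$. If the tuple $z$ has been treated and $f_i\in Z^*$, then $j^*f_i\in L_\infty(\{-1,1\}^n)$ and
$$\Big|\sum\langle z_i,f_i\rangle\Big|=32\,\Big|\mathbb E_\omega\sum\omega_i(j^*f_i)(\omega)\Big|\le32\|f\|_R .$$
By density (b) holds for $z$ in $Z$, and by local reflexivity for $z$ in $Z^{**}$.

Since $\|z\|_w\le\|z\|_2$, (b) gives $\|f\|_2\le32\|f\|_R$. For $G\in L_2(Z)$, the family $z_A=2^{-|A|}\hat G(A)$ has $\|z\|_w\le\|G\|_{L_2}$. So (b) also bounds the second term of $\nu(f)$. Thus (a) holds in $Z^*$, and local reflexivity gives it in the higher duals. ∎

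From now on let $X=Z\oplus_2Z^*$.

**5.2 Lemma.** *Let $y$ and $g$ be $n$-tuples, one in $X$ and the other in $X^*$. For $1\le k\le n$,*
$$\Big|\sum_i\langle y_i,g_i\rangle\Big|\le C\big(k^{1/2}\|y\|_2+k^{-1/4}\|y\|_R\big)\|g\|_R .$$

*Proof.* Splitting into components, we may assume that one of the tuples, say $z$, lies in $Z^{**}$ and the other, $f$, in $Z^*$. Either may be $y$. Write $z(h)=\sum h_iz_i$. Choose orthonormal $h^1,\dots,h^k\in\mathbb R^n$ successively, each maximizing $\|z(h)\|$ among the real unit vectors orthogonal to its predecessors. Let $Q$ be the orthogonal projection onto their span, acting on tuples as a real symmetric matrix.

Let $\gamma_j$ be independent standard Gaussians. Cotype 4, rotation invariance and the Maurey–Pisier theorem give
$$k^{1/4}\|z(h^k)\|\le C\,\mathbb E\Big\|\sum_{j\le k}\gamma_jz(h^j)\Big\|\le C\,\mathbb E\Big\|\sum_{i\le n}\gamma_iz_i\Big\|\le C\|z\|_R .$$
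Also $\|(1-Q)z\|_w\le2\|z(h^k)\|$. By Lemma 5.1(b), the pairing of $(1-Q)z$ with $f$ is therefore at most $Ck^{-1/4}\|z\|_R\|f\|_R$ in modulus.

Since $Q$ is symmetric, the pairing of $Qz$ with $f$ equals that of $y$ with $Qg$. Its modulus is at most
$$\|y\|_2\|Qg\|_2\le\|y\|_2\,k^{1/2}\|g\|_w\le(2k)^{1/2}\|y\|_2\|g\|_R .\qquad∎$$

The next lemma is a variant of Pisier's self-improving estimate for finite rank operators [P1, P2]. For a tuple $y$ in $\ell_r(W)$, let $y(m)$ be the tuple of $m$-th coordinates, and put
$$[y]_r=\big\|(\|y(m)\|_R)_m\big\|_{\ell_r}.$$
By Minkowski's inequality, $[y]_r\le\|y\|_R$.

**5.3 Lemma.** *Let $W$ be $X$ or $X^*$, and let $1\le r\le\infty$. There is $C$ such that*
$$\big[(u\hat F(i))_i\big]_r\le C\|u\|\,\|F\|_{L_2}$$
*for every finite rank $u\colon W\to\ell_r(W)$ and every $W$-valued function $F$ on a finite cube.*

*Proof.* The case $r=\infty$ follows by applying the case $r=2$ to each coordinate of $u$. So let $r<\infty$, and put $V=\ell_r(W)$ and $\rho=\frac12(\max(r,2)-1)^{-1/2}$. In both $V$ and $W^*$ we have, for some constant $c$,
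$$\Big\|\sum\rho^{|A|}w_Az_A\Big\|_{L_2}\le c\|z\|_R .\tag4$$
For $W^*$, apply $P_{2\rho}$ and Lemma 5.1(a). For $V$, the left side is at most the $\ell_r$-norm of the $L_{\max(r,2)}(W)$-norms of its coordinates. By Bonami's inequality and Lemma 5.1(a), this is at most $c[z]_r$.

Let $K$ be the supremum, over all finite cubes, of the norm of the map $F\mapsto\sum\varepsilon_iu\hat F(i)$ from $L_2(W)$ to $L_2(V)$. It is finite because $u$ has finite rank. By duality, $u^*$ has the same constant $K$. It suffices to show $K\le C\|u\|$.

Let $G\in L_2(V^*)$ and $\theta_A\in[0,1]$. By (4) in $V$ and the contraction principle, the functional
$$\sum\varepsilon_Az_A\mapsto\sum\theta_A\rho^{|A|}\langle z_A,\hat G(A)\rangle$$
has norm at most $c\|G\|_{L_2}$ on the Rademacher sums in $L_2(V)$. By Hahn–Banach, the vectors $\theta_A\rho^{|A|}\hat G(A)$ are the first-order coefficients of a $V^*$-valued function of the signs $\varepsilon_A$ with $L_2$-norm at most $c\|G\|_{L_2}$. The definition of $K$, followed by (4) in $W^*$, gives
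$$\Big\|\sum\theta_A\rho^{2|A|}w_Au^*\hat G(A)\Big\|_{L_2}\le c^2K\|G\|_{L_2}.$$

For $0<t\le\rho^2$, take $\theta_A=(t/\rho^2)^{|A|-3}$ when $|A|$ is odd and at least 3, and $\theta_A=0$ otherwise. Then
$$\sum\varepsilon_iu^*\hat G(i)=\frac1{2t}\,u^*(P_t-P_{-t})G-t^2\rho^{-6}\sum\theta_A\rho^{2|A|}w_Au^*\hat G(A).$$
Hence $K\le\|u\|/t+t^2\rho^{-6}c^2K$. Choosing $t$ with $t^2\rho^{-6}c^2\le\frac12$ gives $K\le2\|u\|/t$. ∎

*Proof of Theorem B.* Fix $p$ with conjugate exponent $p'$, and let $\mathfrak A=\mathcal A(\ell_p(X))$. Identify $X$ with the first coordinate of $\ell_p(X)$, and likewise for the duals. We construct bounded functionals that are small on products but not small in norm.

*Test vectors.* Let $(e_i)$ and $(e_i')$ be the unit vector bases of $\ell_4$ and $\ell_{4/3}$ inside $Z$, and fix $n$. Let $\xi_1,\dots,\xi_n\in Z^*$ be norm one extensions of the first $n$ coordinate functionals of $\ell_4$. By cotype 4, $|\sum\langle z_i,\xi_i\rangle|\le Cn^{3/4}\|z\|_R$. So Hahn–Banach gives a function $G\colon\{-1,1\}^n\to Z^*$ with
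$$\hat G(i)=\xi_i,\qquad\|G\|_{L_2}\le Cn^{3/4}.$$
For $\omega\in\{-1,1\}^n$, let $F(\omega)\in Z^*$ be a norm-preserving extension of the functional $x\mapsto\sum\omega_ix_i$ on $\ell_{4/3}$. With $\eta_i=\hat F(i)$ we have
$$\langle e_j',\eta_i\rangle=\begin{cases}1,&i=j,\\0,&i\ne j,\end{cases}\qquad\|F\|_{L_2}=n^{1/4}.$$
Define $x_i\in X$, $x_i^*\in X^*=Z^*\oplus_2Z^{**}$ and an operator $u_n$ on $X$ by
$$\begin{aligned}
p\ge2:&\quad x_i=(0,\xi_i),&& x_i^*=(\eta_i,0),&& u_n(z,f)=\Big(\sum_{j\le n}f(e_j)e_j',\,0\Big);\\
p<2:&\quad x_i=(0,\eta_i),&& x_i^*=(\xi_i,0),&& u_n(z,f)=\Big(\sum_{j\le n}f(e_j')e_j,\,0\Big).
\end{aligned}$$
Regard $u_n$ as an element of $\mathfrak A$, and put
$$\lambda_n(a)=\frac1n\sum_{i\le n}\langle ax_i,x_i^*\rangle\qquad(a\in\mathfrak A).$$
In both cases $\|u_n\|\le1$, $u_n^2=0$ and $\lambda_n(u_n)=1$.

The tuples $(x_i)$ and $(x_i^*)$ are the first-order coefficients of functions $\Phi$ and $\Gamma$ with $\|\Phi\|_{L_2}\|\Gamma\|_{L_2}\le Cn$. If $a$ has finite rank and $a_{11}\colon X\to X$ is its corner, then
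$$n\lambda_n(a)=\mathbb E\Big\langle\sum\varepsilon_ia_{11}x_i,\Gamma\Big\rangle .$$
Lemma 5.3 and Kahane's inequality therefore give $\|\lambda_n\|\le C$.

*Products.* Let $a,b\in\mathfrak A$ be finite rank contractions, so that $n\lambda_n(ab)=\sum_i\langle bx_i,a^*x_i^*\rangle$. Of the tuples $(bx_i)$ and $(a^*x_i^*)$, let $y$ be the one arising from $(\xi_i)$ and $g$ the one arising from $(\eta_i)$. By our choices, $y$ lies in an $\ell_r$-sum with $r=\max(p,p')\ge2$, and $g$ lies in an $\ell_{r'}$-sum. Lemma 5.3 gives
$$[y]_r\le Cn^{3/4},\qquad[g]_{r'}\le Cn^{1/4}.$$
Since $r\ge2$ and $\|y_i\|\le1$, Minkowski's inequality gives $\|(\|y(m)\|_2)_m\|_{\ell_r}\le n^{1/2}$. Apply Lemma 5.2 in each coordinate $m$ and sum by Hölder's inequality. This yields
$$n|\lambda_n(ab)|\le C\big(k^{1/2}n^{1/2}+k^{-1/4}n^{3/4}\big)n^{1/4}.$$
Taking $k=\lceil n^{1/3}\rceil$ and using density, we obtain
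$$|\lambda_n(ab)|\le Cn^{-1/12}\|a\|\|b\|\qquad(a,b\in\mathfrak A).\tag5$$

*Cohomology.* Fix a degree $q\ge1$, and let $f_n=\lambda_n^{\otimes q}\in\mathbf C^{q-1}$. By (5) and the bound on $\|\lambda_n\|$, we have $\|\partial f_n\|\to0$.

Choose a finite rank projection of $Z$ onto the range of $u_n$, and extend it by zero to an element $e\in\mathfrak A$. Then $eu_n=u_n$ and $u_ne=0$, so
$$\delta(e\otimes u_n^{\otimes q})=u_n^{\otimes q}.$$
Every cocycle in $\mathbf C^{q-1}$ thus vanishes on $u_n^{\otimes q}$, whereas $f_n(u_n^{\otimes q})=1$. So $f_n$ has distance at least 1 from $\ker\partial$.

By the open mapping theorem, $\partial\colon\mathbf C^{q-1}\to\mathbf C^q$ does not have closed range. Hence $\mathcal H^q(\mathfrak A,\mathfrak A^*)$ is non-Hausdorff. It is infinite-dimensional because an operator range of finite codimension in a Banach space is closed. ∎
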